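\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesubsection}{\arabic{subsection}}
\numberwithin{equation}{subsection}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pl}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Core}{\mathcal{C}}
\newcommand{\Hph}{\mathcal{H}_{ph}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}

\begin{center}
{\LARGE Wiener Measure Quantization of Second--Class\\[4pt]
Constraints without Conversion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Second-class constraints are contracted with gamma matrices and inserted,
unconverted, into a Wiener integral on the original flat phase space. For
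small $\hbar$, and under a spectral gap condition that is verified for
broad classes of constraints, a single limit of infinite diffusion
constant is proved to yield an exactly unitary physical propagator whose
classical limit is the Dirac bracket dynamics. The systems covered include
one that admits no conversion by flat extra variables.
\end{abstract}

\subsection{Second-class constraints on a flat phase space}

A constrained system on $\R^{2N}$, with Cartesian coordinates
$\theta=(q,p)$ and $\{q_j,p_k\}=\delta_{jk}$, is specified by a real
Hamiltonian $h$ and by smooth real functions $\varphi_a$, $a=1,\dots,2M$,
that are required to vanish. The constraints are of the second class if
the matrix $\Delta_{ab}=\{\varphi_a,\varphi_b\}$ has an inverse
$\Delta^{ab}$ on the surface $\Sigma=\{\varphi=0\}$. Then $\Sigma$ is a
symplectic manifold with the Dirac bracket \cite{dirac}
\begin{equation}
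\{f,g\}_D=\{f,g\}-\{f,\varphi_a\}\Delta^{ab}\{\varphi_b,g\}\ ,
\label{db}
\end{equation}
the motion on it is given by $\dot f=\{f,h\}_D$, and its Liouville measure
is \cite{sen}
\begin{equation}
d\Sigma=\sqrt{\det\Delta}\ \prod_a\delta(\varphi_a)\,d\theta\ .
\label{liou}
\end{equation}
A quantization of the system should reproduce the bracket, the motion and
the measure as $\hbar\to0$.

We assume that $\Pf\Delta>0$ on $\Sigma$. For a connected surface this
only fixes the sign of $\varphi_1$. At a point where $\Pf\Delta>0$, an
$SO(2M)$ rotation of the index $a$ makes $\Delta$ block diagonal, with
\begin{equation}
\Delta_{2j-1,2j}=\mu_j>0\ ,\qquad j=1,\dots,M\ .
\label{block}
\end{equation}
To control the behavior at infinity, put $w=(1+\theta^2)^{1/2}$, and let
$S^k$ be the space of smooth functions that are $O(w^k)$ together with
each of their derivatives. Throughout the paper
\begin{equation}
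\nabla\varphi_a\in S^1\ .
\label{growth}
\end{equation}

The following three cases will be treated in full.

(a) \emph{Uniformly second-class constraints.} Here $M$ is arbitrary,
$\nabla\varphi_a\in S^0$, and there is an $\varepsilon>0$ such that
$\Pf\Delta\ge\varepsilon$ wherever $|\varphi|\le\varepsilon$. No symmetry,
analyticity or closure of the constraint algebra is required.

(b) \emph{Motion on a hypersurface.} The constraints are
\begin{equation}
\varphi_1=F(q)\ ,\qquad \varphi_2=p\cdot\nabla F(q)\ ,
\label{hyp}
\end{equation}
where the derivatives of $F$ of order two and higher are bounded and
$\inf(|F|+|\nabla F|)>0$. Every smooth compact connected hypersurface has
such an $F$: take the signed distance and level it off outside a collar.
The rotator, $F=(q^2-R^2)/2$, is also of this type.

(c) \emph{A twisted rotator.} Take canonical pairs
$(x,p)\in\R^3\times\R^3$ and $(u,v)\in\R^4\times\R^4$. Let $B(x)$ be the
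real antisymmetric $4\times4$ matrix of left multiplication by the
imaginary quaternion $x$, so that $B^2=-x^2$ and $\Pf B=x^2$. The six
constraints are
\begin{equation}
\varphi_1=x^2-1\ ,\quad \varphi_2=x\cdot p-\tfrac12\,u\cdot v\ ,\quad
\varphi_{2+\alpha}\equiv\eta_\alpha
=v_\alpha+\tfrac12B_{\alpha\beta}(x)u_\beta\ .
\label{tw}
\end{equation}
Their brackets are
\begin{equation}
\{\varphi_1,\varphi_2\}=2x^2,\quad \{\varphi_1,\eta_\alpha\}=0,\quad
\{\eta_\alpha,\varphi_2\}=\tfrac12\eta_\alpha,\quad
\{\eta_\alpha,\eta_\beta\}=B_{\alpha\beta}(x)\ ,
\label{twb}
\end{equation}
so $\Pf\Delta=2$ on $\Sigma$.

\subsection{Limitations of the conversion and projection methods}

Daubechies and Klauder \cite{dk} proved that the phase-space path integral
of an unconstrained system is a limit of Wiener integrals with diverging
diffusion constant. Klauder and Shabanov \cite{ks} carried this
coordinate-free representation over to second-class constraints. They add
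$2M$ variables $\phi^a$ with constant brackets $\omega^{ab}$, convert the
$\varphi_a$ into commuting constraints $\sigma_a(\theta,\phi)$ with
$\sigma_a(\theta,0)=\varphi_a(\theta)$ \cite{conv}, and average over the
resulting gauge group. Their derivation presupposes that the $\sigma_a$
exist globally, and that after quantization they still commute with one
another and with the Hamiltonian. Moreover, their regularized average
$\exp(-\hat\sigma^2/2m)$ tends strongly to zero as $m\to0$ if $\hat\sigma$
has purely continuous spectrum, so a further rescaling is needed.

The first of these suppositions can fail. Let first-class constraints
$\sigma_a$, abelian or not, be given near $\Sigma\times\{0\}$. Their
brackets vanish on this set, which means that
\begin{equation}
\Delta=-A\,\omega A^T\quad\hbox{on }\Sigma\ ,\qquad
A_{ab}=\pl\sigma_a/\pl\phi^b\ .
\label{conv1}
\end{equation}
This is the usual first step of the conversion, and it is always solvable
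locally. A global solution is a trivialization of the symplectic vector
bundle $(\Sigma\times\R^{2M},\Delta)$. For the twisted rotator, restrict
this bundle to the sphere $x^2=1$, $p=u=v=0$. By (\ref{twb}) it is the sum
of a trivial plane and of $\R^4$ with the compatible complex structure
$\pm B(x)$. The complexification of $B(x)$ is equivalent to two copies of
$-ix\cdot\tau$, where $\tau_k$ are the Pauli matrices. Its $+i$ eigenspaces
therefore form two copies of the Hopf line bundle, and the first Chern
number is $\pm2$. Other constraint functions for the same surface give
$\Lambda\Delta\Lambda^T$ in place of $\Delta$, and hence an isomorphic
bundle. Thus \emph{the system (\ref{tw}) has no conversion of the above
form, even in a neighborhood of its constraint surface.}

The projection method of Klauder \cite{kl} needs no conversion. It selects
the spectral subspace $\sum\hat\varphi_a^2\le\delta^2$ and represents the
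propagator by iterated lattice limits. However, the zero-point energy of
$\sum\hat\varphi_a^2$ generally varies along $\Sigma$. For example, with
\begin{equation}
\varphi_1=q_1\ ,\qquad\varphi_2=\mu(q_2)\,p_1\ ,\qquad\mu=3+2\sin q_2\ ,
\label{band}
\end{equation}
the levels at fixed $q_2$ are $(2n+1)\hbar\mu(q_2)$. The bands $n=0$ and
$n=1$ overlap. Unless the constraints are first redefined, every $\delta$
either omits a part of $\Sigma$ or counts a part of it more than once.

Gupta--Bleuler and related BRST methods \cite{gb} require half of the
constraints to be brought into involution. Conversion with variable
brackets applies to any second-class system, but yields a formal power
series in $\hbar$ \cite{bgl}. Finally, one may give up the flat phase
space and treat $\Sigma$ as an abstract manifold, by Brownian motion on a
curved space \cite{curved} or by Berezin--Toeplitz quantization
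\cite{bt,noncpt}.

We shall keep the flat phase space and the given constraints. Sections
3--5 construct the physical Hilbert space, Sections 6 and 7 establish its
classical limit, and Sections 8 and 9 lead to the main result, the path
integral (\ref{main}).

\subsection{The matrix constraint operator}

Let $\gamma_a$ be hermitian $2^M\times2^M$ matrices with
$\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}$, and put
\begin{equation}
\Phi=\gamma_a\varphi_a\ ,\qquad
\Gamma=(-i)^M\gamma_1\cdots\gamma_{2M}\ ,\qquad E=\tfrac12(1-\Gamma)\ .
\label{Phi}
\end{equation}
The coherent states are
$|\theta\ra=e^{-iq\hat p/\hbar}e^{ip\hat q/\hbar}|0\ra$, where
$(\hat q+i\hat p)|0\ra=0$. The map $\psi\mapsto\la\theta|\psi\ra$
identifies $L^2(\R^N)\otimes\mathbb{C}^{2^M}$ with a closed subspace $\F$
of
\[
\K=L^2\bigl(\R^{2N},d\theta/(2\pi\hbar)^N\bigr)\otimes\mathbb{C}^{2^M}.
\]
Let $\Pi$ be the projector onto $\F$. A scalar or matrix function $a$ is
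quantized in the antinormal order,
\begin{equation}
\hat a=\Pi a\Pi
=\int a(\theta)\,|\theta\ra\la\theta|\,\frac{d\theta}{(2\pi\hbar)^N}\ .
\label{toep}
\end{equation}
This rule preserves positivity, and $\|\hat a\|\le\sup\|a\|$. From now on
$\hbar$ is sufficiently small, $c$ and $C$ denote positive constants
independent of $\hbar$, and $O(\hbar^k)$ refers to the operator norm.

Let $\Psi^k$ be the class of operators whose Weyl symbols are bounded in
$S^k$ uniformly in $\hbar$. We use the following standard facts
\cite[Ch.~4]{zw}. Such operators act continuously on the Schwartz space.
Operators in $\Psi^0$ are uniformly bounded. The exponential operator that
defines the Moyal product preserves the symbol estimates, and in
particular $\Psi^k\Psi^l\subset\Psi^{k+l}$.

The Weyl symbol of $\hat a$ is $a_\hbar=e^{\hbar\nabla^2/4}a$. With
$z=(q+ip)/\sqrt2$, the Weyl symbol of $\hat a\hat b$ is therefore the
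value at $s=1$ of
\[
\exp\hbar\Bigl[\tfrac14(\nabla_1+\nabla_2)^2
-s\,\pl_{\bar z_1}\!\cdot\pl_{z_2}\Bigr]\,
a(\theta_1)b(\theta_2)\Big|_{\theta_1=\theta_2}\ .
\]
For $0\le s\le1$ this exponential is a Gaussian smoothing composed with
the Moyal operator with parameter $s\hbar$. Taylor's formula in $s$ gives
the usual antinormal product expansion, with a remainder in which both
factors are differentiated: if $\nabla a\in S^k$ and $\nabla b\in S^l$,
then for every $m\ge1$
\begin{equation}
\hat a\hat b-\sum_{|\alpha|<m}\frac{(-\hbar)^{|\alpha|}}{\alpha!}
\bigl(\pl_{\bar z}^\alpha a\;\pl_z^\alpha b\bigr)^{\wedge}
\in\hbar^m\Psi^{k+l}\ .
\label{prod}
\end{equation}
If one of the factors is scalar, it follows that
\begin{equation}
[\hat a,\hat b]-i\hbar\,\{a,b\}^\wedge\in\hbar^2\Psi^{k+l}\ .
\label{comm}
\end{equation}

The operator $\N=\widehat{w^2}\ge1$ is a harmonic oscillator. Denote its
domain by $\F_2$. By (\ref{prod}), $\N\,\widehat{w^{-2}}=1+O(\hbar)$, so
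$A\N^{-1}$ is uniformly bounded for $A\in\Psi^2$. By interpolation, so is
$\N^{-1/2}A\N^{-1/2}$. Similarly $\N^{-1}\widehat{w^4}\N^{-1}$ is bounded,
so $w^2\psi\in\K$ for $\psi\in\F_2$.

All the constraints are now combined into one operator,
\begin{equation}
D=\hat\Phi=\gamma_a\hat\varphi_a\ ,\qquad
D^2=\sum_a\hat\varphi_a^2
+\tfrac12\gamma_a\gamma_b[\hat\varphi_a,\hat\varphi_b]\ .
\label{D}
\end{equation}
From (\ref{growth}) and (\ref{comm}) we have $D\in\Psi^2$ and
$[D,\N]\in\hbar\Psi^2$. Hence $\|D\psi\|\le C\|\N\psi\|$ and
$|\la\psi,[D,\N]\psi\ra|\le C\la\psi,\N\psi\ra$. Under these two bounds
Nelson's commutator theorem \cite[Thm.~X.37]{rs} shows that $D$ is
essentially self-adjoint on the Schwartz space and on $\F_2$. We define
the physical Hilbert space by
\begin{equation}
\Hph=\ker D\ .
\label{Hph}
\end{equation}
The projector onto it is denoted by $P$, and $P^\perp=1-P$.

For $M=1$ the equation $D\psi=0$ with $\Gamma\psi=\psi$ is the
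Gupta--Bleuler condition $(\hat\varphi_1+i\hat\varphi_2)\psi=0$. For linear
constraints $D$ is the noncommutative Atiyah--Bott--Shapiro operator of
Harvey and Moore \cite{hm}. In that case the basis (\ref{block}) gives
\begin{equation}
D^2=\sum_{j}\bigl(\hat\varphi_{2j-1}^2+\hat\varphi_{2j}^2
-\hbar\mu_js_j\bigr)\ ,\qquad s_j=-i\gamma_{2j-1}\gamma_{2j}\ .
\label{lin}
\end{equation}
The $s_j$ commute and have eigenvalues $\pm1$, and their product is
$\Gamma$. The kernel consists of the states with all $s_j=1$ and all $M$
oscillators in the ground state. On the subspace $\Gamma=-1$ one has
$D^2\ge2\hbar\min\mu_j$.

\subsection{The spectral gap}

The property of (\ref{lin}) that we need for nonlinear constraints is
\begin{equation}
\|D\psi\|^2\ge c\hbar\|\psi\|^2\qquad
\hbox{for all Schwartz vectors with }\Gamma\psi=-\psi\ .
\label{gap}
\end{equation}
Since $D$ anticommutes with $\Gamma$, the polar decomposition shows that
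$D^2$ has the same nonzero spectrum on the subspaces $\Gamma=\pm1$. So
(\ref{gap}) implies
\begin{equation}
EP=0\ ,\qquad D^2\ge c\hbar\,P^\perp\ .
\label{gap2}
\end{equation}
The lowest band of $D^2$ thus has exactly zero width, however the $\mu_j$
vary along $\Sigma$. This mechanism is borrowed from the theory of the
spin$^c$ Dirac operator \cite{bt}. On noncompact manifolds such a gap is
likewise a hypothesis, to be checked from conditions at infinity
\cite{noncpt}. We check (\ref{gap}) in the three cases of Section 1, taking
$\|\psi\|=1$ and $\Gamma\psi=-\psi$.

In case (a), put $X=\sum\|\hat\varphi_a\psi\|^2$ and
$\Omega=\frac i2\gamma_a\gamma_b\Delta_{ab}\in S^0$. Equations (\ref{comm})
and (\ref{D}) give
\begin{equation}
\|D\psi\|^2=X+\hbar\la\psi,\hat\Omega\psi\ra+O(\hbar^2)\ .
\label{a1}
\end{equation}
If $X\ge(\sup\|\Omega\|+2)\hbar$, this is at least $\hbar$. We may
therefore assume $X=O(\hbar)$.

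Let $0\le\chi\le1$ be a smooth function of $\varphi$ that equals one for
$|\varphi|\le\varepsilon/2$ and is supported in $|\varphi|<\varepsilon$.
In the latter region the $\mu_j$ are bounded above and their product is at
least $\varepsilon$, so $\mu_j\ge\mu_*>0$. There we set
$J=\Delta(-\Delta^2)^{-1/2}$ and
$\mu=\frac12J_{ab}\Delta_{ab}=\sum\mu_j$. The hermitian matrix
$\chi(1+iJ)$ is nonnegative and belongs to $S^0$. Completing the square,
as in Melin's inequality \cite{melin}, we obtain
\begin{equation}
0\le\bigl\la\hat\varphi_a\psi,(\chi\delta_{ab}+i\chi J_{ab})^\wedge
\hat\varphi_b\psi\bigr\ra
\le X-\hbar\la\psi,\widehat{\chi\mu}\,\psi\ra
+C\hbar X^{1/2}+C\hbar^2\ .
\label{a2}
\end{equation}
For the second inequality, move $\hat\varphi_a$ through
$\widehat{\chi J_{ab}}$ at the cost of $C\hbar X^{1/2}$. Then use the
antisymmetry of $J$ to replace $\hat\varphi_a\hat\varphi_b$ by half of the
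commutator.

In the basis (\ref{block}), $\Omega=-\sum\mu_js_j$. For $\Gamma=-1$ at
least one $s_j$ is negative, so on this subspace
$\chi\mu+\Omega\ge2\mu_*-C(1-\chi)$ at every point. Also
$1-\chi=u_a\varphi_a$ with $u_a=(1-\chi)\varphi_a/|\varphi|^2\in S^0$,
whence $\la\psi,(1-\hat\chi)\psi\ra\le CX^{1/2}+C\hbar$. Together with
(\ref{a1}) and (\ref{a2}) this gives
$\|D\psi\|^2\ge2\mu_*\hbar-C\hbar^{3/2}$.

In case (b), the Weyl symbols of the constraints are $F_\hbar$ and
$p\cdot\nabla F_\hbar$, and the commutator is exactly
$i\hbar|\nabla F_\hbar|^2$. For $\Gamma=-1$,
\begin{equation}
D^2=F_\hbar^2+\hat\varphi_2^2+\hbar|\nabla F_\hbar|^2\ge c\hbar\ ,
\end{equation}
because $F_\hbar-F$ and its gradient are uniformly $O(\hbar)$. The same
computation applies to (\ref{band}), where $\ker D$ is precisely the band
$n=0$.

In case (c), the constraints are quadratic, so (\ref{twb}) holds exactly
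for the commutators, and $\hat\varphi_1=x^2-1+3\hbar/2$. Write
$D=D_1+D_2$ and $\Gamma=\Gamma_1\Gamma_2$, where the index $1$ refers to
the first two constraints and the index $2$ to the $\eta_\alpha$. Then
$D_1D_2+D_2D_1=-\frac{i\hbar}2\gamma_2D_2$, and therefore
\begin{equation}
\|D\psi\|^2\ge\la\psi,(D_1^2+\tfrac12D_2^2)\psi\ra-\hbar^2/8\ .
\label{c1}
\end{equation}
Both $D_1^2=\hat\varphi_1^2+\hat\varphi_2^2-2\hbar x^2\Gamma_1$ and
$D_2^2$ commute with $\Gamma_1$ and $\Gamma_2$. At fixed $x$ the
$\eta_\alpha$ are linear constraints, so (\ref{lin}) gives
$D_2^2\ge2\hbar|x|$ for $\Gamma_2=-1$. Using $D_1^2\ge\frac14D_1^2$ in
that sector, we find
\[
D_1^2+\tfrac12D_2^2\ge
\begin{cases}
\hat\varphi_1^2+2\hbar x^2\ ,&\Gamma_1=-1\ ,\\[2pt]
\frac14\hat\varphi_1^2+\hbar\,(|x|-\frac12x^2)\ ,&\Gamma_2=-1\ .
\end{cases}
\]
For $\frac12\le|x|\le\frac32$ the second term in each line is at least
$3\hbar/8$. For other $x$ we have $\hat\varphi_1^2\ge c(1+x^2)$, and the
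first term dominates.

Thus \emph{the gap condition (\ref{gap}) holds in the cases (a), (b) and
(c).} The rest of the paper applies to any constraints that satisfy
(\ref{growth}) and (\ref{gap}).

\subsection{The physical Hamiltonian}

On the circle $|\zeta|=\frac12\sqrt{c\hbar}$, the resolvent
$\Res=(\zeta-D)^{-1}$ is $O(\hbar^{-1/2})$, and
$P=(2\pi i)^{-1}\oint\Res\,d\zeta$. Following Combes and Thomas \cite{ct},
conjugate $D$ by the bounded invertible operator
$\N_\epsilon=\N(1+\epsilon\N)^{-1}$:
\[
\N_\epsilon D\N_\epsilon^{-1}-D=(1+\epsilon\N)^{-1}[\N,D]\N^{-1}=O(\hbar)
\]
uniformly in $\epsilon>0$. This perturbation is much smaller than the gap.
Summing the Neumann series and letting $\epsilon\to0$, we get
\begin{equation}
\N\Res\N^{-1}=O(\hbar^{-1/2})\ ,\qquad \N P\N^{-1}=O(1)\ .
\label{weight}
\end{equation}
Hence $\Core=P\F_2=\Hph\cap\F_2$ is dense in $\Hph$. The identity
$2\hat\varphi_a=D\gamma_a+\gamma_aD$ shows that every constraint vanishes
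exactly between physical states:
\begin{equation}
P\hat\varphi_aP=0\quad\hbox{on }\Core\ .
\label{exact}
\end{equation}

Call a real Hamiltonian $h\in S^2$ \emph{admissible} if
\begin{equation}
H=P\hat hP
\label{H}
\end{equation}
is essentially self-adjoint on $\Core$. The closure is also denoted by
$H$. An assumption of this kind is needed even without constraints
\cite{dk}. Every bounded $h\in S^2$ is admissible.

So is every $h$ with $\nabla h\in S^1$ and $h+C\ge cw^2$. To see this,
note that $b=1/(h+C)\in S^{-2}$ and $(\hat h+C)\hat b=1+O(\hbar)$. The
symmetric operator $\hat h+C$ therefore maps $\F_2$ onto $\F$, so it is
self-adjoint, and $\N(\hat h+C)^{-1}=O(1)$. Next, $[\hat h,D]\in\hbar\Psi^2$
and $[\hat h,\Res]=\Res[\hat h,D]\Res$ on $\F_2$. Integrating over the
circle and using (\ref{weight}) gives $[\hat h,P]\N^{-1}=O(\hbar^{1/2})$.
Hence the off-diagonal part
\[
P^\perp\hat hP+P\hat hP^\perp=(P^\perp-P)[\hat h,P]
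\]
has relative bound less than one with respect to $\hat h$. By the
Kato--Rellich theorem the diagonal part is self-adjoint on $\F_2$, and so
$H$ is self-adjoint on $\Core$. This covers $h=p^2/2+V(q)$ on a compact
hypersurface, since any smooth potential on it can be extended so as to
equal $q^2$ at large distances.

As an illustration take the rotator with $h=p^2/2$. By (\ref{exact}), $h$
defines the same $H$ as $h+\varphi_1$, so it is admissible. With $r=|q|$,
the equation $(\hat\varphi_1+i\hat\varphi_2)\psi=0$ reads
\[
\bigl[\tfrac12(r^2-R^2+N\hbar/2)+\hbar(r\pl_r+N/2)\bigr]\psi=0\ .
\]
Its solutions are
\begin{equation}
\psi=r^{\kappa-N/2}e^{-r^2/4\hbar}\,Y(q/r)\ ,\qquad
\kappa=\frac{R^2}{2\hbar}-\frac N4\ ,
\end{equation}
with arbitrary $Y\in L^2(S^{N-1})$. They are normalizable, and the mean
value of $r^{-2}$ in any of them is $1/[2\hbar(\kappa-1)]$. On spherical
harmonics of degree $n$, therefore,
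\begin{equation}
H=\frac{\hbar^2n(n+N-2)}{2R^2-(N+4)\hbar}+\hbox{const}\ .
\end{equation}
This is the quantum rotator with its radius corrected by a term of order
$\hbar$.

\subsection{The Dirac bracket for physical observables}

For $f\in C_c^\infty(\R^{2N})$ define the physical observable
$Q(f)=P\hat fP$. All functions in this section are scalar unless stated
otherwise.

Let $k\in C_c^\infty$ vanish on $\Sigma$. The differentials $d\varphi_a$
are independent on $\Sigma$, so Taylor's formula and a partition of unity
give $k=u_a\varphi_a$ with $u_a\in C_c^\infty$. For
$u=\frac12\gamma_au_a$ we have $\Phi u+u\Phi=k$. By (\ref{prod}),
$\hat k=D\hat u+\hat uD+\hbar\hat m+O(\hbar^2)$ with a matrix function
$m\in C_c^\infty$. Since $D$ annihilates physical states,
\begin{equation}
Q(k)=\hbar\,Q(m)+O(\hbar^2)\ ,\qquad \hat kP=O(\hbar^{1/2})\ .
\label{ideal}
\end{equation}
The second estimate follows from the first one applied to $|k|^2$, because
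$\|\hat kP\|^2=\|Q(|k|^2)\|+O(\hbar)$. In particular, up to $O(\hbar)$ the
operator $Q(f)$ depends only on the values of $f$ on $\Sigma$.

Next, (\ref{comm}) gives
\[
DP^\perp\hat fP=[D,\hat f]P
=i\hbar\gamma_a\{\varphi_a,f\}^\wedge P+O(\hbar^2)\ .
\]
Call $f$ \emph{adapted} if all $\{\varphi_a,f\}$ vanish on $\Sigma$. From
(\ref{gap2}) and (\ref{ideal}) we obtain
\begin{equation}
P^\perp\hat fP=O(\hbar^{1/2})\ \hbox{ for all }f\ ,\qquad
P^\perp\hat fP=O(\hbar)\ \hbox{ for adapted }f\ .
\label{leak}
\end{equation}
The same bounds hold for $P\hat fP^\perp$, by taking adjoints. Since
$Q(f)Q(g)=P\hat f\hat gP-P\hat fP^\perp\hat gP$, the first bound yields
\begin{equation}
Q(f)Q(g)=Q(fg)+O(\hbar)\ .
\label{mult}
\end{equation}

Every $f$ agrees on $\Sigma$ with the adapted function
$f_1=f-\chi\{f,\varphi_a\}\Delta^{ab}\varphi_b$. Here $\chi\in C_c^\infty$
equals one near $\Sigma\cap\supp f$ and is supported where $\Delta$ is
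invertible. Define $g_1$ in the same way. Then
$\{f_1,g_1\}=\{f,g\}_D$ on $\Sigma$, and the second bound in (\ref{leak})
gives
\[
[Q(f_1),Q(g_1)]=P[\hat f_1,\hat g_1]P+O(\hbar^2)
=i\hbar\,Q(\{f_1,g_1\})+O(\hbar^2)\ .
\]
By (\ref{ideal}), $Q(f)=Q(f_1)+\hbar Q(m)+O(\hbar^2)$. The correction
changes the commutator only by $O(\hbar^2)$, since
$[Q(m),Q(g_1)]=P[\hat m,\hat g_1]P+O(\hbar)=O(\hbar)$. The same is true of
the correction to $Q(g_1)$. Thus, for all $f,g\in C_c^\infty$,
\begin{equation}
[Q(f),Q(g)]=i\hbar\,Q(\{f,g\}_D)+O(\hbar^2)\ ,
\label{dirac}
\end{equation}
where $\{f,g\}_D$ may be extended from $\Sigma$ to any function in
$C_c^\infty$. The Dirac bracket has appeared although $\Delta^{ab}$ enters
neither $D$ nor $Q$. Because the $Q(f)$ are operators on a Hilbert space,
the associativity and representation problems discussed in \cite{ks} do
not arise.

To treat the dynamics with an unbounded Hamiltonian we need the locality
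of $P$. We claim that
\begin{equation}
\hat a\Res\hat f=O(\hbar^{(n-1)/2})\ ,\qquad n=0,1,2,\dots,
\label{loc}
\end{equation}
for every $a\in S^2$ that vanishes near $\supp f$. For $n=0$ this follows
from (\ref{weight}). Choose $\chi,\chi_1\in C_c^\infty$ such that
$\chi_1=1$ near $\supp f$, $\chi=1$ near $\supp\chi_1$, and $a=0$ near
$\supp\chi$. By (\ref{prod}), the operators $(1-\hat\chi)\hat f$,
$\hat a\hat\chi$ and $[D,\hat\chi]\hat\chi_1$ lie in $\hbar^m\Psi^{-m}$
for all $m$. Using $\Res\hat\chi=\hat\chi\Res+\Res[D,\hat\chi]\Res$, we
find
\[
\hat a\Res\hat f
=\hat a\Res[D,\hat\chi]\cdot(1-\hat\chi_1)\Res\hat f+O(\hbar^m)
\quad\hbox{for all }m\ .
\]
The first factor is $O(\hbar^{1/2})$ by (\ref{weight}). The second is again
of the form (\ref{loc}), so the claim follows by induction. Integration
over the circle shows that $\hat aP\hat f$ is smaller than every power of
$\hbar$.

Now let $h$ be admissible, and let its Dirac flow on $\Sigma$ be complete.
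Choose a smooth family $f_s\in C_c^\infty$, $0\le s\le t$, with supports in
a fixed compact set, such that $f_0=f$ and $\dot f_s=\{f_s,h\}_D$ on
$\Sigma$. Let $h_0\in C_c^\infty$ be real and equal to $h$ near that set.
The operator $Q(f_s)$ maps into $\Core$, and locality gives
$HQ(f_s)=Q(h_0)Q(f_s)+O(\hbar^2)$. The adjoint relation and (\ref{dirac})
then give $[Q(f_s),H]=i\hbar Q(\dot f_s)+O(\hbar^2)$, uniformly in $s$.
Hence the $s$-derivative of
$e^{i(t-s)H/\hbar}Q(f_s)e^{-i(t-s)H/\hbar}$ is $O(\hbar)$, and
\begin{equation}
e^{itH/\hbar}Q(f)\,e^{-itH/\hbar}=Q(f_t)+O(\hbar)\ .
\label{egorov}
\end{equation}
This is the classical equation of motion on $\Sigma$.

The estimates (\ref{leak}) also control a change of the constraint
functions. Let $\varphi^s=\Lambda_s\varphi$, $0\le s\le1$, where
$\Lambda_s(\theta)$ is a smooth family of invertible matrices equal to one
for $s=0$ and outside a fixed compact set. Suppose that (\ref{gap}) holds
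uniformly in $s$, as it does in case (a). The functions $\dot\varphi^s_a$
vanish on $\Sigma$. Differentiating $DP=0$ and using (\ref{gap2}) and
(\ref{ideal}), we get $\dot PP=P^\perp\dot P=O(1)$. The unitary solution of
Kato's equation $\dot W=[\dot P,P]W$, $W_0=1$, maps $\Hph^0$ onto $\Hph^s$
\cite{kato}, and
\[
\frac d{ds}\,W^\dagger P\hat fPW
=W^\dagger\bigl(P\dot P\,P^\perp\hat fP+P\hat fP^\perp\dot PP\bigr)W\ .
\]
For adapted $f$, a property independent of $s$, this is $O(\hbar)$. By
(\ref{ideal}) it follows that $W^\dagger Q^s(f)W=Q^0(f)+O(\hbar)$ for all
$f\in C_c^\infty$. The choice of constraint functions thus matters only at
the order of an ordering ambiguity.

\subsection{The density of physical states}

It remains to show that $\Hph$ describes all of $\Sigma$ and describes it
only once. By (\ref{toep}),
\begin{equation}
\Tr Q(f)=\int f(\theta)\rho(\theta)\frac{d\theta}{(2\pi\hbar)^N}\ ,\qquad
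\rho(\theta)=\operatorname{tr}\la\theta|P|\theta\ra\ ,
\label{rho}
\end{equation}
where tr is the matrix trace. Let $\theta$ range over a compact set, and
put $y=\varphi(\theta)/\sqrt\hbar$. A unitary translation and dilation
carries $|\theta\ra$ into the vacuum $|0\ra$ of the theory with $\hbar=1$.
It carries $D/\sqrt\hbar$ into $\gamma\cdot y+\hat b$, where
\[
b(\xi)=\hbar^{-1/2}\bigl[\Phi(\theta+\sqrt\hbar\,\xi)-\Phi(\theta)\bigr]\ .
\]
By (\ref{growth}), $b$ is bounded in $S^2$ uniformly in $\theta$ and
$\hbar$. On Schwartz vectors $P(\gamma\cdot y+\hat b)=0$, so
$P=P[-\hat b\,(\gamma\cdot y)^{-1}]^n$ for $y\neq0$. Applying this to the
vacuum, and using $\rho\le2^M$, we get
\begin{equation}
\rho(\theta)\le C_n(1+|y|)^{-2n}\qquad\hbox{for every }n\ .
\label{decay}
\end{equation}
Only a neighborhood of $\Sigma$ therefore contributes to the leading term
of (\ref{rho}).

Near a point of $\Sigma$ use local coordinates $(\vartheta,\varphi)$, and
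let $\hbar\to0$ at fixed $\vartheta$ and $y$. Then $b(\xi)$ tends to
$\gamma_al_a(\xi)$, where $l_a$ is the differential of $\varphi_a$ at
$(\vartheta,0)$. By dominated convergence, $\gamma\cdot y+\hat b$ tends to
$D_y=\gamma_a(y_a+\hat l_a)$ on Schwartz vectors. Convergence of
self-adjoint operators on a common core implies strong convergence of
their bounded continuous functions \cite[Thms.~VIII.20, VIII.25]{rs}. By
(\ref{gap2}) and (\ref{lin}), one such function gives the projector onto
the kernel for all these operators. Hence
$\rho\to\operatorname{tr}\la0|P_y|0\ra$, where $P_y$ projects onto
$\ker D_y$.

According to (\ref{lin}), $P_y$ projects onto one fixed spinor and onto a
coherent state, centered at $-y$, of $M$ oscillators with commutators
$i\mu_j$. On the remaining $N-M$ degrees of freedom it is the identity.
The resolution of unity for these coherent states gives
\begin{equation}
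\int\operatorname{tr}\la0|P_y|0\ra\,dy
=\prod_j2\pi\mu_j=(2\pi)^M\sqrt{\det\Delta}\ .
\label{res}
\end{equation}
Substitute $d\varphi=\hbar^Mdy$ in (\ref{rho}) and pass to the limit,
using (\ref{decay}) as a majorant. With a partition of unity we obtain
\begin{equation}
\lim_{\hbar\to0}\,(2\pi\hbar)^{N-M}\Tr Q(f)=\int_\Sigma f\,d\Sigma\ .
\label{trace}
\end{equation}
There is one physical state per Planck cell of the measure (\ref{liou}).
In particular, the gamma matrices add no multiplicity.

By (\ref{res}), for each point of $\Sigma$ one can choose $y$ and a spinor
$e$ such that the norm of $\psi=P(|\theta\ra\otimes e)$ has a nonzero
limit. By (\ref{leak}), $Q(f)\psi=f(\theta)\psi+O(\hbar^{1/2})$, which
bounds $\|Q(f)\|$ from below. For an upper bound, use (\ref{ideal}) to
replace $f$ by an extension of $f|_\Sigma$ with the same supremum as
$f|_\Sigma$. Thus
\begin{equation}
\lim_{\hbar\to0}\|Q(f)\|=\sup_\Sigma|f|\ .
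\label{norm}
\end{equation}

\subsection{The Wiener integral for unconverted constraints}

From here on $\hbar$ is fixed and $h$ is admissible. Let $\mu_W^\nu$ be
the Wiener measure on paths in $\R^{2N}$ pinned at $\theta(0)=\theta'$ and
$\theta(T)=\theta''$, with total mass
$(2\pi\nu\hbar T)^{-N}\exp(-|\theta''-\theta'|^2/2\nu\hbar T)$. For
$\lambda>0$ define
\begin{equation}
\begin{split}
K_\nu(\theta'',\theta';T)={}&(2\pi\hbar)^Ne^{N\nu T/2}\int
\exp\Bigl\{\frac i\hbar\int_0^T(p\,dq-h\,dt)\Bigr\}\\
&\qquad\times{\sf T}\exp\Bigl\{-\lambda\int_0^T(E+i\Phi)\,dt\Bigr\}\,
d\mu_W^\nu\ .
\end{split}
\label{K}
\end{equation}
The time-ordered exponential solves an ordinary linear differential
equation along each continuous path. Its norm is at most one, because
$E\ge0$ and $\Phi$ is hermitian. So the integral converges absolutely. We
let $\lambda$ depend on $\nu$ in such a way that
\begin{equation}
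\lambda\to\infty\ ,\qquad\lambda^2/\nu\to0\qquad(\nu\to\infty)\ ,
\label{rate}
\end{equation}
for example $\lambda=\nu^{1/3}$. Confinement to a subspace by a strong
coupling is familiar from quantum Zeno dynamics \cite{zeno}. Here it must
be reconciled with the simultaneous limit $\nu\to\infty$ and with the
unboundedness of $\Phi$ and $h$.

For $h=0$ and $\lambda=0$, the Feynman--Kac--It\^o formula identifies
(\ref{K}) with the kernel of $e^{-\nu TL}$ on $\K$, where
\[
L=\frac1{2\hbar}\bigl[(-i\hbar\pl_q-p)^2+(-i\hbar\pl_p)^2\bigr]-\frac N2
\]
has spectrum $\{0,1,2,\dots\}$ and null space $\F$ \cite{dk}. Put
$V=\lambda\Phi+h/\hbar$, and first replace $V$ by zero outside a ball. By
the Markov property, expansion of the integrand then gives the Dyson
series of the contraction semigroup
\[
U(t)=\exp[-t(\nu L+\lambda E+iV)]\ .
\]

Since $L\ge1-\Pi$ and $E\ge0$, differentiation of $\|U^\dagger(s)\xi\|^2$
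gives
\[
2\nu\int_0^\infty\|(1-\Pi)U^\dagger(s)\xi\|^2ds\le\|\xi\|^2\ .
\]
By duality, for any square integrable $\K$-valued function $g$,
\begin{equation}
\Bigl\|\int_0^tU(t-s)(1-\Pi)g(s)\,ds\Bigr\|
\le\frac1{\sqrt{2\nu}}\Bigl(\int_0^t\|g\|^2ds\Bigr)^{1/2}.
\label{dual}
\end{equation}
Let $v(s)$ be a polynomial with coefficients in $\F_2$. Then $Lv=0$, and
differentiation of $U(t-s)v(s)$ gives
\begin{equation}
v(t)-U(t)v(0)=\int_0^tU(t-s)\,(\dot v+\lambda Ev+iVv)\,ds\ .
\label{duh}
\end{equation}

Now let the ball exhaust $\R^{2N}$. On each path the integrand of
(\ref{K}) is eventually unaffected by the cutoff, and all the kernels have
a common Gaussian majorant. So the semigroups converge strongly. Their
limit $U_\nu(t)$ is a contraction semigroup with the kernel (\ref{K}).
It satisfies (\ref{dual}), and it satisfies (\ref{duh}) because
$Vv\in\K$.

Write $\Phi v=Dv+(1-\Pi)\Phi v$ and put $Z=E+iD$. Combining (\ref{dual})
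and (\ref{duh}), we arrive at
\begin{equation}
\begin{split}
v(t)-U_\nu(t)v(0)&=\int_0^tU_\nu(t-s)
\Bigl(\dot v+\lambda Zv+\frac i\hbar hv\Bigr)ds+r\ ,\\
\|r\|&\le\frac\lambda{\sqrt{2\nu}}
\Bigl(\int_0^t\|\Phi v\|^2ds\Bigr)^{1/2}.
\end{split}
\label{key}
\end{equation}

Polynomials will be enough for our purposes. Suppose that $-A$ generates a
contraction semigroup, $\psi$ is in the domain of $A$, and a core of $A$ is
given. On a bounded interval, $e^{-tA}\psi$ can be approximated uniformly
by polynomials $v$ with coefficients in the core and with $\dot v+Av$
uniformly small. Indeed, its Bernstein polynomials converge both in $C^1$
and uniformly in the graph norm, and their finitely many coefficients can
then be moved into the core.

\subsection{The limit of infinite diffusion constant}

The evolution has three time scales, $1/\nu\ll1/\lambda\ll1$, which we
examine in turn. The projector $P$ is extended by zero to all of $\K$.

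For $t=\tau/\nu$, a rescaling of time makes the Wiener measure independent
of $\nu$. The factors in (\ref{K}) that contain $h$ and $\lambda$ tend to
one on every path, since $\lambda/\nu\to0$. Hence
\begin{equation}
K_\nu(\theta'',\theta';\tau/\nu)\to e^{-\tau L}(\theta'',\theta')
\label{st1}
\end{equation}
pointwise, with a Gaussian majorant independent of $\nu$. In particular
$U_\nu(\tau/\nu)\to e^{-\tau L}$ strongly.

For $t=\tau/\lambda$, apply (\ref{key}) to the polynomial $v(\lambda s)$:
\[
\|v(\tau)-U_\nu(\tau/\lambda)v(0)\|
\le\int_0^\tau\|\dot v+Zv\|\,ds
+C_v\bigl(\lambda^{-1}+\sqrt{\lambda/\nu}\,\bigr)\ .
\]
The space $\F_2$ is a core of $Z$. Letting first $\nu\to\infty$ and then
$v(s)\to e^{-sZ}\psi$, we conclude that
$U_\nu(\tau/\lambda)\to e^{-\tau Z}$ strongly on $\F$. On $\F\ominus\Hph$,
the polar decomposition of $D$ and the spectral theorem reduce $Z$ to the
matrices
\[
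\begin{pmatrix}0&id\\ id&1\end{pmatrix},\qquad d>0\ .
\]
Their eigenvalues $\frac12(1\pm\sqrt{1-4d^2})$ have positive real parts. By
dominated convergence, $e^{-\tau Z}\to0$ strongly on this subspace as
$\tau\to\infty$.

Let $\psi\in\K$ with $P\psi=0$, and let $t_0>0$. For fixed $\tau$ and large
$\nu$ we have $\tau/\nu+\tau/\lambda<t_0$. As $U_\nu$ is a contraction
semigroup,
\[
\limsup_{\nu\to\infty}\ \sup_{t\ge t_0}\|U_\nu(t)\psi\|
\le\|e^{-\tau Z}\Pi\psi\|+e^{-\tau}\|\psi\|\ .
\]
Since $\tau$ is arbitrary, all unphysical states are removed:
\begin{equation}
\sup_{t\ge t_0}\|U_\nu(t)\psi\|\to0\qquad\hbox{if }P\psi=0\ .
\label{unph}
\end{equation}

For times of order one, take $v(s)=\sum s^kv_k$ with $v_k\in\Core$. Then
$Zv=0$ by (\ref{gap2}), and $hv=Hv+(1-P)hv$. For $0\le t\le T$, equation
(\ref{key}) gives
\[
\begin{split}
\|v(t)-U_\nu(t)v(0)\|\le{}&\int_0^T\Bigl\|\dot v+\frac i\hbar Hv\Bigr\|ds
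+C_v\frac\lambda{\sqrt\nu}\\
&+C_v\sum_k\int_0^T\|U_\nu(s)(1-P)hv_k\|\,ds\ .
\end{split}
\]
The second term tends to zero by (\ref{rate}). The third does so by
(\ref{unph}) and dominated convergence. The first is arbitrarily small
when $v$ approximates $e^{-isH/\hbar}\psi$, which is possible because
$\Core$ is a core of $H$. Together with (\ref{unph}) this proves that
\begin{equation}
U_\nu(t)\to e^{-itH/\hbar}P
\label{strong}
\end{equation}
strongly on $\K$, uniformly for $t$ in compact subsets of $(0,\infty)$.

To pass to the pinned integral, split the time interval at $1/\nu$ and
$T-1/\nu$. By the Markov property, $K_\nu(\theta'',\theta';T)$ is the
matrix element of $U_\nu(T-2/\nu)$ between the kernels
$K_\nu(\theta'',\,\cdot\,;1/\nu)$ and $K_\nu(\,\cdot\,,\theta';1/\nu)$. By
(\ref{st1}) these converge in $L^2$ to the corresponding kernels of
$e^{-L}$. Since $\Pi e^{-L}=\Pi$, the projections of the limits onto $\F$
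are the coherent states $\la\theta''|$ and $|\theta'\ra$. The matrix
element therefore converges by (\ref{strong}).

We have reached the main result. \emph{Let the second-class constraints of
Section 1 satisfy (\ref{growth}) and (\ref{gap}), as they do in the cases
(a), (b) and (c). Let $\hbar$ be sufficiently small and let $h$ be
admissible. Then for every $T>0$ and all $\theta',\theta''\in\R^{2N}$,}
\begin{equation}
\begin{split}
\la\theta''|e^{-iTH/\hbar}P|\theta'\ra=\lim_{\nu\to\infty}&
(2\pi\hbar)^Ne^{N\nu T/2}\int
\exp\Bigl\{\frac i\hbar\int_0^T(p\,dq-h\,dt)\Bigr\}\\
&\times{\sf T}\exp\Bigl\{-\nu^{1/3}\!\int_0^T
\Bigl(\frac{1-\Gamma}2+i\gamma_a\varphi_a\Bigr)dt\Bigr\}\,d\mu_W^\nu\ .
\end{split}
\label{main}
\end{equation}
\emph{The left-hand side is the kernel of a unitary group on $\Hph$, where
the constraints hold in the exact form (\ref{exact}). As $\hbar\to0$, the
physical observables reproduce the functions on $\Sigma$, the Dirac
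bracket, the Liouville measure and, when it is complete, the Dirac flow,
in the sense of (\ref{mult}), (\ref{norm}), (\ref{dirac}), (\ref{trace})
and (\ref{egorov}).}

Formula (\ref{main}) is coordinate-free in the same sense as the integrals
of \cite{dk,ks}. The functions $h$ and $\varphi_a$ are scalars, and
$\mu^\nu_W$ is the Brownian motion of a fixed flat metric. With the
Stratonovich rule, a canonical transformation changes $\int p\,dq$ only by
end-point terms, which are absorbed into the phases of the coherent
states. The formula involves no parametrization of $\Sigma$, no converted
constraints or Hamiltonian, and no measure for gauge variables. The price
is an integrand that is a $2^M\times2^M$ matrix.

Two restrictions remain. The quantum theory depends on the flat metric and
on the constraint functions beyond the leading order in $\hbar$. Also, we
do not claim the gap (\ref{gap}) for constraints with arbitrary behavior
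at infinity; outside the cases treated in Section 4 it has to be checked
separately.

\begin{thebibliography}{99}

\bibitem{dirac} P.A.M. Dirac, \emph{Lectures on Quantum Mechanics}
(Yeshiva University, New York, 1964).

\bibitem{sen} P. Senjanovi\'c, Ann. Phys. {\bf 100} (1976) 227.

\bibitem{dk} I. Daubechies and J.R. Klauder, J. Math. Phys. {\bf 26}
(1985) 2239.

\bibitem{ks} J.R. Klauder and S.V. Shabanov, \emph{Coordinate-free
quantization of second-class constraints}, Nucl. Phys. {\bf B511} (1998)
713, hep-th/9702102.

\bibitem{conv} I.A. Batalin and E.S. Fradkin, Nucl. Phys. {\bf B279}
(1987) 514; I.A. Batalin and I.V. Tyutin, Int. J. Mod. Phys. {\bf A6}
(1991) 3255.

\bibitem{kl} J.R. Klauder, \emph{Coherent state quantization of constraint
systems}, quant-ph/9604033; \emph{Universal procedure for enforcing
quantum constraints}, hep-th/9901010.

\bibitem{gb} Z. Hasiewicz, J. Kowalski-Glikman, J. Lukierski and J.W. van
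Holten, J. Math. Phys. {\bf 32} (1991) 2358; I.A. Batalin, S.L. Lyakhovich
and R. Marnelius, \emph{Projection operator approach to general
constrained systems}, hep-th/0112175.

\bibitem{bgl} I.A. Batalin, M.A. Grigoriev and S.L. Lyakhovich, Theor.
Math. Phys. {\bf 128} (2001) 1109, hep-th/0101089; \emph{Non-Abelian
conversion and quantization of non-scalar second-class constraints},
hep-th/0501097.

\bibitem{curved} R. Alicki, J.R. Klauder and J. Lewandowski, Phys. Rev.
{\bf A48} (1993) 2538; S.V. Shabanov and J.R. Klauder, \emph{Path integral
quantization and Riemannian-symplectic manifolds}, quant-ph/9805014;
L. Charles, Helv. Phys. Acta {\bf 72} (1999) 341.

\bibitem{bt} D. Borthwick and A. Uribe, Math. Res. Lett. {\bf 3} (1996)
845; X. Ma and G. Marinescu, \emph{Toeplitz operators on symplectic
manifolds}, arXiv:0806.2370.

\bibitem{noncpt} Yu.A. Kordyukov, \emph{Berezin--Toeplitz quantization on
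symplectic manifolds of bounded geometry}, arXiv:2105.11185; L. Ioos,
W. Lu, X. Ma and G. Marinescu, \emph{Berezin--Toeplitz quantization of
non-compact manifolds}, arXiv:2605.19079.

\bibitem{zw} M. Zworski, \emph{Semiclassical Analysis} (AMS, Providence,
2012).

\bibitem{rs} M. Reed and B. Simon, \emph{Methods of Modern Mathematical
Physics}, Vols.~I and II (Academic Press, New York, 1972 and 1975).

\bibitem{hm} J.A. Harvey and G. Moore, \emph{Noncommutative tachyons and
K-theory}, hep-th/0009030, Section 6.1.

\bibitem{melin} A. Melin, Ark. Mat. {\bf 9} (1971) 117.

\bibitem{ct} J.M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}
(1973) 251.

\bibitem{kato} T. Kato, J. Phys. Soc. Japan {\bf 5} (1950) 435.

\bibitem{zeno} P. Facchi and S. Pascazio, \emph{Quantum Zeno dynamics:
mathematical and physical aspects}, arXiv:0903.3297.

\end{thebibliography}

\end{document}
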